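\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Logarithmic terms on complexified symmetric spaces]{The logarithmic term of the Bergman and Szeg\H{o} kernels on complexified symmetric spaces}
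\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25; Secondary 32M05, 43A85, 58J40.}
\keywords{Bergman kernel, Ramadanov conjecture, symmetric space, Huygens principle}

\begin{abstract}
We show that the Bergman kernel of an invariant strictly pseudoconvex domain in the complexification of a compact symmetric space of dimension at least two always has a logarithmic singularity. This settles Ramadanov's problem for these domains, in every rank. For the Szeg\H{o} kernel of an invariant real analytic boundary measure we find all the exceptions. They occur in dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

We determine when the Bergman and Szeg\H{o} kernels of an invariant domain in a complexified compact symmetric space are free of logarithms.
Let $\Omega=\{\eta>0\}$ be a relatively compact strictly pseudoconvex domain with smooth boundary in a Stein manifold of dimension $n$. By Fefferman \cite{Fe74} and Boutet de Monvel--Sj\"ostrand \cite{BS76}, both kernels have the form
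\begin{equation}\label{e:fef}
\cK(z,z)=\frac{a(z)}{\eta(z)^{p}}+a'(z)\log\eta(z),\qquad a,a'\in C^\infty(\overline\Omega),\quad a|_{\partial\Omega}>0.
\end{equation}
Here $p=n+1$ for the Bergman kernel, and $p=n$ for the Szeg\H{o} kernel of a smooth positive measure on $\partial\Omega$. We call the kernel \emph{log-free} if $a'$ vanishes to infinite order on $\partial\Omega$. This is a local condition on the boundary, and on the measure in the Szeg\H{o} case.

Ramadanov's conjecture \cite{Ra81}, in its usual form, says that a domain in $\C^n$ with log-free Bergman kernel has locally spherical boundary. For $n=2$ it follows from the work of Burns and Graham \cite{Gr87} and of Boutet de Monvel \cite{Bo88}. Reinhardt domains in $\C^2$ were studied by Boichu--Coeur\'e \cite{BC83} and Nakazawa \cite{Na94}. In higher dimension, Hirachi \cite{Hi93} proved the conjecture for real ellipsoids close to the ball.

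Outside $\C^n$ the work has concentrated on disc bundles. Engli\v{s} and Zhang \cite{EZ10} found disc bundles over compact Hermitian symmetric spaces which are log-free and not spherical. Lu--Tian \cite{LT04} and Loi--Palmieri--Zuddas \cite{LPZ26} proved local rigidity theorems for the Szeg\H{o} kernel. Ebenfelt, Xiao and Xu \cite{EXX1,EXX2} expressed both conditions through the coefficients of the Tian--Yau--Zelditch expansion. The examples of \cite{EZ10} show that for $n\geq3$ the problem is global.

We consider domains with a totally real core, in the following setting:

\medskip

(A) $M=U/K$ is a compact symmetric space of dimension $n\geq2$, with $U$ and $K$ compact and connected. Flat factors are allowed. We denote by $M_\C=U_\C/K_\C$ its complexification and by $o$ the base point.

\smallskip

(B) $\Omega\Subset M_\C$ is a $U$-invariant strictly pseudoconvex domain with smooth boundary.

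\medskip

The Bergman kernel is taken with respect to the $U_\C$-invariant volume, which is the squared modulus of a holomorphic $n$-form.

\begin{Theorem}\label{T:B}
Under assumptions (A) and (B), the Bergman kernel of $\Omega$ is not log-free.
\end{Theorem}

Thus the conclusion of Ramadanov's conjecture holds in this class, because its hypothesis is never met. In rank one the domains are the Grauert tubes, and their boundaries are homogeneous. In rank $r$ they are parametrized by Weyl group invariant convex bodies in $\R^r$, so for $r\geq2$ they form an infinite dimensional family. No closeness to a model is assumed. We do not prove the conjecture for arbitrary domains in $\C^n$.

For the Szeg\H{o} kernel we let the measure vary as well, and we add the following condition:

\medskip

(C) $\partial\Omega$ is real analytic and $\nu$ is a $U$-invariant measure on $\partial\Omega$ with positive real analytic density.

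\medskip

\begin{Theorem}\label{T:S}
Under assumptions (A)--(C), the Szeg\H{o} kernel of $(\Omega,\nu)$ is log-free if and only if $n=3$ and one of the following holds:

(i) $M$ is locally isometric to a round sphere.

(ii) $M$ is a torus, the logarithmic image of $\Omega\subset(\C^*)^3$ is an ellipsoid $T(\{|y|<1\})$ with $T$ affine, and $\nu$ projects to $T_*(e^{\ell}d\sigma)$. Here $\ell$ is an affine function and $d\sigma$ is the area measure of the unit sphere.
\end{Theorem}

The proofs take place on the symmetric space $X$ of nonpositive curvature dual to $M$. A log-free kernel produces distributions on $X$ which are supported on larger and larger convex hypersurfaces and obey the doubling formula of the cosine. We show that they are the propagators of the shifted wave equation for an invariant metric. The problem is thereby tied to Huygens' principle, studied on symmetric spaces in \cite{He92,BOS95}.

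Section \ref{S:prelim} collects facts about invariant domains and analysis on $X$, and proves that a boundary with log-free Bergman kernel is real analytic. The two theorems are proved in Section \ref{S:proof}. Section \ref{S:appl} gives consequences for domains of matrices. The kernels in cases (i) and (ii) are computed in Section \ref{S:ex}.

\section{Preliminaries}\label{S:prelim}

\subsection{Invariant domains and their kernels}\label{SS:dom}
Write $\mathfrak u=\mathfrak k\oplus i\fp$ and $G=\exp(\fp)K\subset U_\C$. Then $X=G\cdot o$ is a totally real submanifold of $M_\C$. It is the product of a Euclidean space and a symmetric space of noncompact type. Fix an invariant inner product, a maximal abelian subspace $\fa\subset\fp$ of dimension $r$, and an open Weyl chamber $\fa^+$. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots, with multiplicities. For $Y\in\fp$, let $Y^+$ be the point of $\overline{\fa^+}$ conjugate to $Y$. Our reference for these notions is \cite{He84}.

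The map $(g,Y)\mapsto g\exp(Y/2)\cdot o$ identifies $U\times_K\fp$ with $M_\C$. Hence $\Omega=U\exp(\cC/2)\cdot o$ for a $K$-invariant open set $\cC\subset\fp$. Since $\Omega$ is Stein, $\cC\cap\fa$ is convex by Lassalle's theorem \cite{La78}. Put
\[
B=\exp(\cC)\cdot o\subset X,\qquad S=\partial B.
\]
The rule $g\exp(Y/2)\cdot o\leftrightarrow\exp(Y)\cdot o$ identifies $U$-invariant functions and measures on $M_\C$ with $K$-invariant ones on $X$. It preserves smoothness and analyticity, and it takes the invariant volume to a multiple of the Riemannian volume. We write $m$ for the resulting measure on $\overline B$. So $m=\mathbf 1_B\,dx$ in the Bergman case, while in the Szeg\H{o} case $m$ has a positive analytic density on $S$. We take $\eta$ invariant and regard it as a defining function of $B$.

\begin{Lemma}\label{L:convex}
The hypersurfaces $\partial\cC\subset\fp$ and $S\subset X$ have positive definite second fundamental forms. Hence $\eta$ can be chosen with negative definite Riemannian Hessian near $S$.
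\end{Lemma}

\begin{proof}
Let $F=-\eta$ and $Y\in\partial\cC\cap\fa$. The gradient of $F$ at $Y$ lies in $\fa$. Restricting the Levi form to $\exp(\fa_\C)\cdot o$, we see that $\partial\cC\cap\fa$ has positive definite second fundamental form in $\fa$.

The Hessians of $F$ on $\fp$ and on $X$ are block diagonal for $\fp=\fa\oplus\bigoplus\fp_\alpha$. If $\alpha(Y)\neq0$, they act on $\fp_\alpha$ by $\alpha(\nabla F)/\alpha(Y)$ and $\alpha(\nabla F)\coth\alpha(Y)$. These numbers are positive, since $\ip{\nabla F}{s_\alpha Y-Y}<0$ by strict convexity. If $\alpha(Y)=0$, both act by the second derivative of $F|_\fa$ in the unit direction of $\alpha$. This direction is tangent to $\partial\cC$, so the number is again positive. For the last claim replace $\eta$ by $1-e^{-N\eta}$ with $N$ large.
\end{proof}

Let $\pi_\mu$ run through the irreducible representations of $U$ with a unit $K$-fixed vector $e_\mu$. Here $\mu\in\overline{\fa^+}$ is the highest weight. Put $d_\mu=\dim\pi_\mu$ and $\phi_\mu(g\cdot o)=\ip{\pi_\mu(g)e_\mu}{e_\mu}$. Schur orthogonality gives
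\[
\int_U|\ip{\pi_\mu(g\exp(Y/2))e_\mu}{v}|^2\,dg=d_\mu^{-1}|v|^2\phi_\mu(\exp Y\cdot o).
\]
The convex set $\cC$ contains a $K$-fixed point $Y_c$, so $\Omega$ contains a totally real orbit isomorphic to $M$. It follows that these matrix coefficients span a dense subspace of the Bergman or Hardy space. Therefore $\cK(z,z)$ corresponds to the function
\begin{equation}\label{e:k}
k=\sum_\mu\frac{d_\mu}{N_\mu}\,\phi_\mu\ \text{ on }B,\qquad N_\mu=\int\phi_\mu\,dm .
\end{equation}
For $g\in U$ we have $|\phi_\mu(g\exp Y\cdot o)|\leq e^{\ip\mu{Y^+}}$. On $X$ we have $\phi_\mu=\varphi_{\mu+\rho}$, in the notation of \eqref{e:sph} below. That formula gives $N_\mu\geq c_\varepsilon e^{h(\mu)-\varepsilon|\mu|}$ for every $\varepsilon>0$, where $h$ is the support function of $\cC$. So the series \eqref{e:k} defines a holomorphic function on $U\cdot B$.

\subsection{Convolution on the dual space}\label{SS:conv}
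By a \emph{body} we mean a $K$-invariant bounded convex domain in $\fp$ whose boundary is real analytic with positive definite second fundamental form. Its \emph{surface} is the image of its boundary in $X$. The conclusion of Lemma \ref{L:convex} holds for every body, and Minkowski sums of bodies are bodies. A \emph{layer} on a surface $S=\{\eta=0\}$ is a $K$-invariant distribution
\[
\sum_{l=0}^qa_l\,\delta^{(l)}(\eta)
\]
with analytic coefficients. Its order is $q$ if $a_q|_S\not\equiv0$.

A $K$-invariant distribution supported on $S$ whose analytic wave front set $\WF_A$ lies in $N^*S$ is a layer. Indeed, its coefficients are obtained by multiplying by powers of $\eta$ and integrating along the normals, so they are analytic \cite[Section 8.5]{Ho}.

Write $T^*X=G\times_K\fp$. Let $f$ be analytic on $\fp\setminus0$, $K$-invariant and positively homogeneous of degree one. Then $\nabla f(\lambda)$ lies in every maximal abelian subspace containing $\lambda$. Define
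\[
\Phi_f[g,\lambda]=[g\exp\nabla f(\lambda),\lambda],\qquad\Lambda_f=\Phi_f(T^*_oX\setminus0).
\]
We have $\Phi_f\Phi_{f'}=\Phi_{f+f'}$. If $h$ is the support function of a body and $\check h(\lambda)=h(-\lambda)$, the outer and inner conormal bundles of its surface are $\Lambda_h$ and $\Lambda_{-\check h}$. If $[Y,\lambda]=0$, then
\begin{equation}\label{e:moment}
\text{the covector $[\exp Y,\lambda]$ takes the value $\ip\lambda Z$ on the vector field of $Z\in\fp$.}
\end{equation}

The compactly supported $K$-invariant distributions on $X$ form a commutative algebra under convolution, with unit $\delta=\delta_o$. We put $\check v(g\cdot o)=v(g^{-1}\cdot o)$, so that
\[
(v'*\check v)(g\cdot o)=\int v'(y)\,v(g^{-1}y)\,dy .
\]
We write $\equiv$ for equality modulo smooth functions.

\begin{Lemma}\label{L:WF}
Suppose that $\WF(v)$ and $\WF(v')$ lie in finite unions $\bigcup\Lambda_{f_i}$ and $\bigcup\Lambda_{f'_j}$. Then $\WF(v*v')\subset\bigcup\Lambda_{f_i+f'_j}$. The same holds for $\WF_A$. Convolution with a layer of order $(n-1)/2$ is bounded on $L^2(X)$.
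\end{Lemma}

\begin{proof}
By \eqref{e:moment} and $G$-invariance, the wave front relation of the kernel $v(g^{-1}x)$ lies in the union of the graphs of the $\Phi_{f_i}$. The first two claims follow from \cite[Theorems 8.2.13 and 8.5.5]{Ho}. Convolution with a layer of order $q$ is a Fourier integral operator of order $q-(n-1)/2$, associated with two canonical graphs. If this order is zero, the operator is locally bounded on $L^2$ \cite[Theorem 25.3.1]{Ho}. It is globally bounded because it is $G$-invariant and properly supported.
\end{proof}

\subsection{Spherical functions}\label{SS:sph}
Define $A(g),H(g)\in\fa$ by $g\in N\exp A(g)\,K$ and $g\in K\exp H(g)\,N$. For $\lambda\in\fa_\C$ let
\begin{equation}\label{e:sph}
\varphi_\lambda(g\cdot o)=\int_Ke^{\ip{\lambda+\rho}{A(g'g)}}\,dg',\qquad
\widehat v(\lambda)=\ip v{\varphi_\lambda}=\ip v{e^{\ip{\lambda+\rho}A}}.
\end{equation}
The transform $v\mapsto\widehat v$ is injective and takes convolutions to products. It takes $\Delta+|\rho|^2$ to multiplication by the bilinear square $\lambda\cdot\lambda$. Each $\widehat v$ is a $W$-invariant entire function of exponential type.

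\begin{Lemma}\label{L:Morse}
Let $S$ be the surface of a body with support function $h$, and let $\theta\in\fa\setminus0$. The restriction of $\psi=\ip\theta A$ to $S$ has exactly two critical points, namely $\exp\nabla h(\pm\theta)\cdot o$. They are nondegenerate, with values $h(\theta)$ and $-h(-\theta)$.
\end{Lemma}

\begin{proof}
The graph of $d\psi$ is $\{[g,\theta]:g\in N\exp\fa\}$. It is preserved by every $\Phi_f$, and it meets $T_o^*X$ transversally in one point. So it meets $\Lambda_f$ transversally in one point, which lies over $\exp\nabla f(\theta)\cdot o$. Take $f=h$ and $f=-\check h$.
\end{proof}

For a layer $v$ of order $q$ on $S$, Laplace's method now gives
\begin{equation}\label{e:Lap}
\widehat v(s\theta)\sim e^{sh(\theta)}s^{q-(n-1)/2}\big(c_0(\theta)+c_1(\theta)s^{-1}+\cdots\big),\qquad s\to+\infty.
\end{equation}
The $c_i$ are smooth, and $c_0(\theta)$ is a nonzero multiple of $a_q(\exp\nabla h(\theta)\cdot o)$. The same holds for $\mathbf 1_B$, with $q=-1$ and $c_0>0$.

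We also need $\varphi_\lambda$ far from $o$. For $\lambda\in\overline{\fa^+}$, formula \eqref{e:sph} gives
\begin{equation}\label{e:phibd}
|\nabla^l\varphi_\lambda(\exp Y\cdot o)|\leq C_l(1+|\lambda|)^le^{\ip\lambda{Y^+}+|\rho||Y|}.
\end{equation}
For $Y\in\fa^+$, Harish-Chandra's formula \cite[Chapter IV, \S6]{He84} reads
\begin{equation}\label{e:HC}
\begin{split}
\varphi_\lambda(\exp Y\cdot o)&=e^{\ip{\lambda-\rho}Y}\gamma(\lambda,Y),\\
\gamma(\lambda,Y)&=\int_{\bar N}e^{\ip{\lambda-\rho}{H(e^Y\bar ne^{-Y})}-\ip{\lambda+\rho}{H(\bar n)}}\,d\bar n .
\end{split}
\end{equation}
Let $\theta$ and $y$ vary in compact subsets of $\fa^+$, and let $Y=ty$ with $t\geq1$. The phase $\ip\theta{H(\bar n)-H(e^Y\bar ne^{-Y})}$ has a nondegenerate zero at the identity. Outside any neighborhood of the identity it is bounded below by a positive constant, uniformly in $t$. Moreover $\Ad(e^Y)$ acts on $\bar{\mathfrak n}$ by monomials in the variables $e^{-\alpha(Y)}$, $\alpha$ simple. So Laplace's method gives
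\begin{equation}\label{e:gam1}
\gamma(s\theta,Y)\sim s^{-(n-r)/2}\sum_{i\geq0}\gamma_i(\theta,Y)s^{-i},\qquad s\to+\infty .
\end{equation}
This expansion can be differentiated in $Y$. The $\gamma_i$ are smooth functions of $\theta$ and of the variables $e^{-\alpha(Y)}\in[0,1)$, and $\gamma_0>0$ on this whole range. If instead $\lambda\in\rho+\fa^+$ is fixed, then
\begin{equation}\label{e:gam2}
\gamma(\lambda,ty)=\mathbf c(\lambda)+O(e^{-\varepsilon t}),\qquad t\to+\infty,
\end{equation}
also after differentiation in $t$. Here $\mathbf c(\lambda)>0$ is Harish-Chandra's function. When $X$ is flat, $\gamma=\mathbf c=1$.

\subsection{Analyticity of the boundary}\label{SS:an}
Let $\phi$ be a smooth strictly plurisubharmonic function on a ball in $\C^d$. Consider the Bergman density of the holomorphic $d$-forms with weight $e^{-t\phi}$, relative to the volume of $i\partial\bar\partial\phi$. It has an expansion $\mathrm{const}\cdot\sum_j\widetilde a_jt^{d-j}$, where the $\widetilde a_j$ are universal polynomials in the curvature and its covariant derivatives. We use the following result of \cite{EXX1}, as stated in \cite[Section 1]{EXX2}.

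\begin{Theorem}[\cite{EXX1}]\label{T:EXX}
The hypersurface $\{|\zeta|^2=e^{-\phi}\}$ has log-free Bergman kernel if and only if $\widetilde a_j=0$ for all $j\geq d+2$.
\end{Theorem}

The next argument follows the observation of Lu and Tian \cite{LT04} that the equations $a_j=0$ for the untwisted coefficients are elliptic.

\begin{Proposition}\label{P:an}
If (A) and (B) hold and the Bergman kernel is log-free, then $\partial\Omega$ is real analytic.
\end{Proposition}

\begin{proof}
Let $Y\in\partial\cC\cap\fa$ and let $\lambda\in\fa$ be the normal at $Y$. The vector field of $i\lambda\in\mathfrak u$ is transverse to the complex tangent space of $\partial\Omega$ at $\exp(Y/2)\cdot o$. Straightening this field, we get holomorphic coordinates in which $\Omega$ is locally $\{|\zeta|^2<e^{-\phi(z)}\}$, $z\in\C^{n-1}$. By Theorem \ref{T:EXX}, $\widetilde a_j=0$ for $j=n+1$.

By homogeneity under scaling and unitary invariance, $\widetilde a_j$ is $c_j\Delta_\phi^{j+1}\phi$ plus an analytic function of the derivatives of $\phi$ of order at most $2j+1$. To see that $c_j\neq0$, take $\phi=|z|^2+|z|^{2j+2}$. At the origin only the first term contributes. The density there is a constant times
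\[
\Big(\int e^{-t\phi}\Big)^{-1}=\mathrm{const}\cdot t^{n-1}\big(1+ct^{-j}+o(t^{-j})\big),\qquad c>0.
\]
So $\widetilde a_j=0$ is an analytic elliptic equation, and its smooth solutions are analytic \cite{Mo58}.
\end{proof}

Kashiwara's theorem \cite{Ka77} says that if the boundary is real analytic, and so is the measure in the Szeg\H{o} case, then $\eta$, $a$ and $a'$ in \eqref{e:fef} can be taken analytic near $\partial\Omega$. See also \cite{De23} for the Szeg\H{o} kernel. Thus, in the situation of either theorem, a log-free kernel has the following property:
\begin{equation}\label{e:hyp}
\text{$\cC$ is a body, and $k=a\,\eta^{-p}$ near $S$, with $a>0$ analytic across $S$.}
\end{equation}

\section{Proof of main results}\label{S:proof}

We first prove a lemma on analytic continuation. Then we find the spherical transform of $m$ under the hypothesis \eqref{e:hyp}, and deduce both theorems.

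Let $S$ be the surface of a body, with an analytic defining function $\eta$ as in Lemma \ref{L:convex}. For small $Z\in\fp_\C$ and $y\in X$ near $S$, put $\eta_Z(y)=\eta(\exp(-Z)\cdot y)$. By \eqref{e:moment},
\begin{equation}\label{e:first}
\eta_Z(y)=\ip{\lambda(y)}Z+O(|Z|^2),\qquad y\in S,
\end{equation}
where $\lambda(y)$ is an outer normal to the body. Thus $y\mapsto\lambda(y)/|\lambda(y)|$ is a diffeomorphism onto the unit sphere.

If $y=g\cdot o$ and $\omega\in\fp$ is a unit vector, then $\eta_{s\omega}(y)=\check\eta(g^{-1}\exp(s\omega)\cdot o)$. This is the restriction of $\check\eta$ to a geodesic, so it has negative second derivative. Hence for small real $s$,
\begin{equation}\label{e:pos}
\re\eta_{is\omega}(y)\geq\eta(y)+cs^2,\qquad c>0 .
\end{equation}

Let $A_1(y,Z)$, $A_2(y,Z)$ and $R(Z)$ be analytic for $y\in S$ and $Z$ near $0$, and let $l\geq1$ be an integer. Consider
\begin{equation}\label{e:F}
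F(Z)=\int_S\big(A_1\,\eta_Z^{-l}+A_2\log\eta_Z\big)\,d\sigma(y)+R(Z).
\end{equation}
For small $Z\in i\fp\setminus0$ this is defined by \eqref{e:pos}, with the principal logarithm. For $Z\in\fp$ we replace $\eta_Z$ by $\eta_Z\pm i0$ and obtain distributions $F_\pm$. They are smooth for $Z\neq0$, because $0$ is then a regular value of $\eta_Z|_S$.

\begin{Lemma}\label{L:cont}
There is $\varepsilon>0$ with the following property. For each unit vector $\omega\in\fp$ there are functions $f_1$, $f_2$ on $\{|z|<\varepsilon\}$, with $z^lf_1$ and $f_2$ holomorphic, such that
\[
f_1(z)+f_2(z)\log z=\begin{cases}F_-(z\omega),&\arg z=0,\\ F(z\omega),&\arg z=\pi/2,\\ F_+(z\omega),&\arg z=\pi.\end{cases}
\]
If $A_2=0$, then $f_2=0$.
\end{Lemma}

\begin{proof}
On $S$ write $\eta_{z\omega}(y)=z\,e(y,z)$. Then $e$ is analytic, and $0$ is a regular value of $e(\cdot,0)=\ip{\lambda(\cdot)}\omega$. Let $S_\tau$ be the image of $S$, in its complexification, under the gradient flow of $e(\cdot,0)$ at time $-i\tau$.

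Fix a small $\tau_0>0$. On $S_{\tau_0}$ and for small $|z|$, we have $\im e<0$ near the zeros of $e(\cdot,0)$ and $\re e\neq0$ elsewhere. So $e$ avoids the ray $i[0,\infty)$, and we take $\arg e\in(-3\pi/2,\pi/2)$. Define
\[
f_1+f_2\log z=\int_{S_{\tau_0}}\big(A_1z^{-l}e^{-l}+A_2(\log z+\log e)\big)\,d\sigma+R(z\omega).
\]
If $z$ is real, then $e$ is real on $S$. If $\arg z=\pi/2$, then $\im e<0$ on $S$ by \eqref{e:pos}. In both cases $e$ avoids the ray on $S_\tau$ for $0<\tau\leq\tau_0$. By Stokes' theorem we may let $\tau\to0$. For real $z$ this replaces $e$ by $e-i0$, which gives $\eta_{z\omega}-i0$ if $z>0$ and $\eta_{z\omega}+i0$ if $z<0$.
\end{proof}

The next consequence is a parity argument of the kind used in the theory of lacunas of hyperbolic equations.

\begin{Corollary}\label{C:par}
Let $v$ and $v'$ be layers on the same surface. If $v'*\check v$ agrees on a punctured neighborhood of $o$ with a function which is smooth at $o$, then it vanishes on a punctured neighborhood of $o$.
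\end{Corollary}

\begin{proof}
Write $v=\beta\,\big((\eta-i0)^{-l}-(\eta+i0)^{-l}\big)$ with $\beta$ analytic. Then $(v'*\check v)(\exp Z\cdot o)$ equals $F_-(Z)-F_+(Z)$ for an integral \eqref{e:F} with $A_2=0$. Apply Lemma \ref{L:cont} to $\omega$ and to $-\omega$. We get $(F_--F_+)(s\omega)=\operatorname{sgn}(s)f(s)$ with $f$ meromorphic near $0$. This extends smoothly across $s=0$ only if $f=0$.
\end{proof}

In the next statement $\lambda$ is regarded as a linear form, so that $\widehat m$ does not depend on the choice of invariant metric.

\begin{Proposition}\label{P:main}
Assume \eqref{e:hyp}. Then $n$ is odd, and there are a $G$-invariant metric on $X$ and real $W$-fixed vectors $\lambda_*$, $Y_*$ with the following properties. Write $\zeta=\lambda\cdot\lambda$.

(a) For $j=1,2,4,\ldots$, the function $\cosh(2j\sqrt\zeta)$ is the transform of a layer on the geodesic sphere of radius $2j$.

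(b) We have
\[
\widehat m(\lambda_*+\lambda)=e^{\ip\lambda{Y_*}}\,\Gamma(\zeta)\,\frac{Q_1(\zeta)}{Q_2(\zeta)}\,,
\]
where $\Gamma(\zeta)=\cosh\sqrt\zeta$ or $\Gamma(\zeta)=\sinh\sqrt\zeta/\sqrt\zeta$. Here $Q_1,Q_2$ are coprime polynomials whose roots are simple and are zeros of $\Gamma$.

(c) Put $d=0$ in the first case and $d=1$ in the second. Then $\zeta^dQ_2(\zeta)^2\,\widehat m(\lambda_*+\lambda)$ is the transform of a distribution supported on a hypersurface.
\end{Proposition}

\begin{proof}
Let $h$ be the support function of $\cC$. Then $b=h+\check h$ is the support function of the symmetric body $\cD=\cC-\cC$. Let $S_j$ be the surface of $j\cD$. The proof has five steps.

\medskip

\emph{Step 1. The kernel inverts $m$ near $o$.} Extend $k$ across $S$ by $k_\pm=a\,(\eta\pm i0)^{-p}$, using the same invariant cutoff function outside a neighborhood of $\overline B$. We claim that for some $c>0$,
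\begin{equation}\label{e:inv}
m*\check k_-=i^nc\,\delta,\qquad m*\check k_+=(-i)^nc\,\delta\qquad\text{near }o .
\end{equation}

For small $Z\in i\fp\setminus0$, the function $y\mapsto k(\exp(-Z)\cdot y)$ is continuous on $\overline B$ by \eqref{e:hyp} and \eqref{e:pos}. Put
\[
F(Z)=\int k(\exp(-Z)\cdot y)\,dm(y).
\]
We first show that $F(Z)=0$. For $0<t<1$ let $m_t$ be the image of $m$ under the contraction $Y\mapsto Y_c+t(Y-Y_c)$, and let $N_{\mu,t}=\int\phi_\mu\,dm_t$. The function $Y\mapsto\phi_\mu(\exp Y\cdot o)$ is convex on lines through the central point $Y_c$, and its value at $Y_c$ is $O(N_\mu)$. So $N_{\mu,t}/N_\mu$ is uniformly bounded, and it tends to $1$ as $t\to1$. By \eqref{e:k} and $K$-invariance,
\[
\int k(g^{-1}y)\,dm_t(y)=\sum_\mu d_\mu\frac{N_{\mu,t}}{N_\mu}\,\phi_\mu(g^{-1}\cdot o),\qquad g\in U .
\]
As $t\to1$, the right side tends to the Dirac mass at $o\in M$ in the sense of distributions. For $g=\exp Z$ with $Z\neq0$ small, the left side tends to $F(Z)$ locally uniformly. Hence $F(Z)=0$.

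Next, $F$ has the form \eqref{e:F} with $l=n$ and $A_1(y,0)>0$. In the Szeg\H{o} case this is immediate. In the Bergman case use coordinates $(y,t)$, with $y\in S$ and $t=\eta$, on a collar of $S$. The integrand is an analytic multiple of $\eta_Z^{-n-1}$, and $\partial_t\eta_Z\neq0$. So it has a primitive in $t$ which is a combination of $\eta_Z^{-n}$ and $\log\eta_Z$ with analytic coefficients. The end $t=0$ gives the integral in \eqref{e:F}. The other end and the rest of $B$ give $R$. For real $Z$ the same computation gives $(m*\check k_\pm)(\exp Z\cdot o)=F_\pm(Z)$.

By Lemma \ref{L:cont}, $F_\pm$ vanish for small $Z\neq0$. So they are combinations of derivatives of $\delta$. By \eqref{e:first}, as $\varepsilon\to0$,
\[
\varepsilon^nF_-(\varepsilon Z)\longrightarrow\int_S\frac{A_1(y,0)\,d\sigma(y)}{(\ip{\lambda(y)}Z-i0)^n}
=\frac{i^n}{(n-1)!}\int_S\int_0^\infty A_1(y,0)\,\tau^{n-1}e^{-i\tau\ip{\lambda(y)}Z}\,d\tau\,d\sigma(y).
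\]
Since the limit exists, $F_-$ is a multiple of $\delta$. The limit is $i^n$ times the Fourier transform of a positive function. This proves the first identity in \eqref{e:inv}, and the second is its conjugate.

\medskip

\emph{Step 2. Construction of the layers.} Let
\[
u^+=k_-/(ic),\qquad u^-=-k_+/(ic),\qquad u=u^++u^-.
\]
Then $u$ is a real layer of order $p-1$ on $S$, with nowhere vanishing leading coefficient. We have $\WF(u^+)\subset\Lambda_h$ and $\WF(u^-)\subset\Lambda_{-\check h}$. Split $m=m^++m^-$ in the same way, using a microlocal partition of unity averaged over $K$. By Lemma \ref{L:WF}, $m^\pm*\check u^\mp$ is singular only at $o$, while
\[
w_1^\pm:=m^\pm*\check u^\pm\quad\text{satisfies}\quad\WF(w_1^\pm)\subset\Lambda_{\pm b}.
\]
So \eqref{e:inv} gives $m^-*\check u^+\equiv i^{n-1}\delta$ and $m^+*\check u^-\equiv(-i)^{n-1}\delta$. Define
\begin{equation}\label{e:w}
w_1=m*\check u-\kappa\delta,\qquad\kappa=i^{n-1}+(-i)^{n-1},\qquad w_{2j}=w_j*w_j-2\delta,
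\end{equation}
and put $w_{2j}^\pm=w_j^\pm*w_j^\pm$. Since convolution is commutative, induction gives for $j=1,2,4,\ldots$
\begin{equation}\label{e:split}
w_j\equiv w_j^++w_j^-,\qquad w_j^+*w_j^-\equiv\delta,\qquad\WF(w_j^\pm)\subset\Lambda_{\pm jb}.
\end{equation}

We claim that $w_j$ is a layer on $S_j$. By Lemma \ref{L:WF}, $\WF_A(w_1)\subset\Lambda_0\cup N^*S_1$. By \eqref{e:inv}, $w_1$ vanishes near $o$, and it has compact support. Since $n\geq2$, the complement of $S_1\cup\{o\}$ has two components. By analyticity $w_1$ vanishes on both, so it is a layer.

Suppose that $w_j$ is a layer on $S_j$. Then so is $\check w_j$, because $\cD$ is symmetric. By \eqref{e:split}, $w_{2j}$ is smooth near $o$. By Corollary \ref{C:par} it vanishes near $o$. Moreover $\WF_A(w_{2j})\subset\Lambda_0\cup N^*S_{2j}$. As before, $w_{2j}$ is a layer on $S_{2j}$.

Put $E_j=\widehat w_j$ and $E=E_1$. These functions are real on $\fa$, and $E_{2j}=E_j^2-2$. Apply \eqref{e:Lap} to $m$ and to $\check u$. The powers of $s$ cancel in both the Bergman and the Szeg\H{o} case, so
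\begin{equation}\label{e:E}
E(s\theta)\sim e^{sb(\theta)}\big(e_0(\theta)+e_1(\theta)s^{-1}+\cdots\big),\qquad e_0(\theta)\neq0 .
\end{equation}
The expansion of $E_j$ is the $j$-th power of this one. Comparing with \eqref{e:Lap} for $w_j$, we see that every $w_j$ has order $q=(n-1)/2$. In particular $n$ is odd and $\kappa=\pm2$.

By Lemma \ref{L:WF} and \eqref{e:w}, convolution with $w_j$ has norm at most $C^j$ on $L^2(X)$. Since $(1-\Delta)^{-n}\delta\in L^2(X)$, it follows that
\begin{equation}\label{e:crude}
|\ip{w_j}f|\leq C^j\|(1-\Delta)^nf\|_{L^2},\qquad f\in C_c^\infty(X).
\end{equation}

\medskip

\emph{Step 3. An exact formula for $E$.} Fix $y_0\in\partial\cD\cap\fa^+$ and a small neighborhood $V$ of $y_0$ in $\partial\cD\cap\fa^+$. If $r=1$, then $V$ is a point. For $y\in V$ let $\theta(y)\in\fa^+$ be the outer normal with $\ip{\theta(y)}y=b(\theta(y))=1$. Put
\[
g(y)=\log|e_0(\theta(y))|,\qquad L(\lambda)=\max_{y\in\overline V}\big(\ip\lambda y+g(y)\big).
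\]
We claim that
\begin{equation}\label{e:exact}
|E(\lambda)|=2\cosh L(\lambda)\quad\text{for $\lambda=s\theta(y_1)$, with $y_1$ near $y_0$ and $s$ large.}
\end{equation}

Let $\chi\in C_c^\infty(V)$ equal $1$ near $y_0$. Extend it to a $K$-invariant function on $X\setminus\{o\}$ which is constant on rays. Since $w_j$ is a layer of order $q$, formula \eqref{e:HC} gives
\begin{equation}\label{e:Ij}
I_j(\lambda):=\ip{w_j}{\chi\varphi_\lambda}=\sum_{l=0}^q\int_V\chi(y)\,a_{j,l}(y)\,\partial_t^l\big[e^{t\ip\lambda y}\gamma(\lambda,ty)\big]_{t=j}\,dy ,
\end{equation}
with smooth functions $a_{j,l}$ independent of $\chi$ and $\lambda$.

We first find how $a_{j,l}$ depends on $j$. Call a sequence of functions on $V$ \emph{tame} if it equals $P(j,y)+O(e^{-\varepsilon j})$, with all derivatives in $y$, where $P$ is a Laurent polynomial in $j$ with smooth coefficients.

Fix $j\geq2$, take $\lambda=s\theta(y)$ with $\chi=1$ near $y$, and let $s\to\infty$. By \eqref{e:phibd}, $I_j$ and $E_j$ have the same expansion. Apply Laplace's method to \eqref{e:Ij}, using \eqref{e:gam1}. For $0\leq i\leq q$, the coefficient of $e^{js}s^{-i}$ is the value at $y$ of
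\[
j^{-(r-1)/2}\Big(p_j\,a_{j,q-i}+\sum_{l>q-i}D_{j,i,l}\,a_{j,l}\Big).
\]
Here $p_j=p_\infty+O(e^{-\varepsilon j})$ with $p_j,p_\infty>0$, and the $D_{j,i,l}$ are differential operators of bounded order with tame coefficients. By \eqref{e:E}, the same coefficient is $e^{jg(y)}$ times a polynomial in $j$, and this polynomial is $1$ for $i=0$. Solving this triangular system, we get
\begin{equation}\label{e:ajl}
a_{j,l}=j^{(r-1)/2}e^{jg}\big(P_l(j,y)+O(e^{-\varepsilon j})\big).
\end{equation}
The $P_l$ are Laurent polynomials in $j$, and $P_q=1/p_\infty$ does not depend on $j$.

Now fix $\lambda=s\theta(y_1)$ and let $j\to\infty$. There is $\varepsilon_0>0$ such that $\ip{\theta(y_1)}y\leq1-\varepsilon_0$ for all $y\in\partial\cD\cap\overline{\fa^+}$ in the support of $1-\chi$. Cut off $(1-\chi)\varphi_\lambda$ at distance $1$ from $S_j$, and use \eqref{e:crude} and \eqref{e:phibd}. This gives
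\[
|E_j(\lambda)-I_j(\lambda)|\leq C_\lambda\,C^je^{js(1-\varepsilon_0)},
\]
with $C$ independent of $s$. Since $L(\lambda)=s+O(1)$, the right side is $O(e^{j(L(\lambda)-1)})$ when $s$ is large. By \eqref{e:gam2} and \eqref{e:ajl},
\[
I_j(\lambda)=\mathbf c(\lambda)\,j^{(r-1)/2}\int_V\chi\,e^{j(\ip\lambda y+g(y))}\Big(\sum_{l=0}^qP_l(j,y)\ip\lambda y^l+O(e^{-\varepsilon j})\Big)\,dy .
\]
For large $s$ the phase $\ip{\theta(y_1)}y+g(y)/s$ has a unique maximum. It is uniformly nondegenerate and lies where $\chi=1$. Laplace's method with parameter $js$ expands $e^{-jL(\lambda)}I_j(\lambda)/\mathbf c(\lambda)$ in decreasing integer powers of $j$.

Only finitely many terms contribute to the coefficient of $j^0$. The leading term for $l=q$ contributes at least $c's^{q-(r-1)/2}$, with $c'>0$. Every other term contributes $O(s^{q-1-(r-1)/2})$. So for large $s$ the expansion is not identically zero. Consequently
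\[
\lim_{j\to\infty}j^{-1}\log|E_j(\lambda)|=L(\lambda).
\]
On the other hand, if $|E(\lambda)|=2\cosh x$ with $x>0$, then $E_j(\lambda)=2\cosh jx$ for $j\geq2$. Hence $x=L(\lambda)$, which proves \eqref{e:exact}.

\medskip

\emph{Step 4. The layers are wave propagators.} Define $\xi(y)\in\fa$ by the conditions
\[
\ip{\xi(y)}y=-g(y),\qquad\ip{\xi(y)}{\,\cdot\,}=-dg\ \text{ on }T_yV .
\]
For $y$ near $y_0$ and large $s$, the maximum which defines $L(\xi(y)+s\theta(y))$ is attained at $y$. There $L=s$ and $\nabla L=y$. So \eqref{e:exact} gives, with a fixed sign $\epsilon=\pm1$,
\begin{equation}\label{e:lines}
E(\xi+s\theta)=2\epsilon\cosh s,\qquad\nabla E(\xi+s\theta)=2\epsilon(\sinh s)\,y .
\end{equation}
Since $E$ is entire, these identities hold for all $s$. Differentiating the second one in $y$, we get
\[
\Hess E\circ(d\xi+s\,d\theta)=2\epsilon(\sinh s)\,\mathrm{id}\quad\text{on }T_yV.
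\]
Thus $d\xi+s\,d\theta$ is injective for every real $s\neq0$.

Both $d\xi$ and $d\theta$ take values in $y^\perp$, which is dual to $T_yV$. As bilinear forms on $T_yV$, $d\theta$ is symmetric and positive definite. The form $d\xi$ is symmetric because $\ip\xi{dy}=-dg$ is closed. So $d\xi$ is diagonalizable relative to $d\theta$, with real eigenvalues, and we have just seen that these eigenvalues are zero. Hence $\xi$ is a constant $\lambda_*$.

By \eqref{e:lines}, $E(\lambda_*+\lambda)=2\epsilon\cosh b(\lambda)$ on an open cone with vertex $0$. Comparing terms of degree two, we see that $b^2$ is a quadratic form on this cone. Since $b$ is even and analytic off $0$, it follows that $b^2$ is a positive $W$-invariant quadratic form on all of $\fa$. Rescale the irreducible factors of $X$ and choose a suitable metric on its Euclidean factor. We may then assume that $b^2=4\zeta$, and
\begin{equation}\label{e:wave}
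E(\lambda_*+\lambda)=2\epsilon\cosh(2\sqrt\zeta).
\end{equation}

The point $\lambda_*$ is the only real critical point of $E$, so it is $W$-fixed. Therefore $\vartheta=e^{\ip{\lambda_*}A}$ is the exponential of a linear function on the Euclidean factor, and $\widehat{\vartheta v}(\lambda)=\widehat v(\lambda_*+\lambda)$. The layers $\vartheta w_j$ give (a).

\medskip

\emph{Step 5. Factorization.} By \eqref{e:w} and \eqref{e:wave}, and since $\kappa=\pm2$,
\begin{equation}\label{e:prod}
\widehat m(\lambda_*+\lambda)\,\widehat{\check u}(\lambda_*+\lambda)=4\epsilon\,\zeta^d\,\Gamma(\zeta)^2
\end{equation}
for one of the two choices of $(\Gamma,d)$. The zeros of $\Gamma$ are the numbers $-t^2$, where $t$ runs through the positive terms of an arithmetic progression of step $\pi$.

The quadrics $\{\zeta=-t^2\}$ are irreducible if $r\geq2$, and they are $W$-orbits if $r=1$. Also $\widehat m(\lambda_*)>0$, so no component of $\{\zeta=0\}$ is a zero of the first factor in \eqref{e:prod}. This factor therefore has the same divisor as
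\[
P(\zeta)=\prod_t(1+\zeta/t^2)^{n_t},\qquad n_t\in\{0,1,2\}.
\]
By Hadamard's theorem on the complex lines through $0$,
\[
\widehat m(\lambda_*+\lambda)=\widehat m(\lambda_*)\,e^{\ip\lambda{Y_*}}P(\zeta).
\]
The vector $Y_*$ is real and $W$-fixed.

Let $\theta\in\fa$ be a unit vector. By \eqref{e:Lap}, $h(\theta)-\ip\theta{Y_*}$ does not change when $\theta$ is replaced by $-\theta$. Since $b(\theta)=2$, we get
\begin{equation}\label{e:ball}
h(\theta)=1+\ip\theta{Y_*}.
\end{equation}
Stationary phase and Lemma \ref{L:Morse}, applied to $\widehat m(\lambda_*+it\theta)$, now give
\[
P(-t^2)=t^{-N}\big(c_1e^{it}+c_2e^{-it}+O(1/t)\big),\qquad t\to+\infty,
\]
for some $N$, with $c_1c_2\neq0$. As $P(-t^2)$ is real, $c_2=\overline{c_1}$. So $P(-t^2)$ changes sign at least $T/\pi-O(1)$ times on $[0,T]$. It follows that $n_t=1$ for all but finitely many $t$, which gives (b).

By (b) and \eqref{e:prod}, the function in (c) is a constant multiple of
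\[
e^{2\ip\lambda{Y_*}}\,Q_1(\zeta)^2\,\widehat{\check u}(\lambda_*+\lambda).
\]
This is the transform of a translate, along the Euclidean factor, of $Q_1(\Delta+|\rho|^2)^2(\vartheta\check u)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Suppose that the kernel is log-free. Then \eqref{e:hyp} holds, and Proposition \ref{P:main} applies with $m=\mathbf 1_B$. On $B$ the distribution $\vartheta m$ equals $\vartheta$. This is an eigenfunction of $\Delta+|\rho|^2$ with eigenvalue $\zeta_0=|\lambda_*|^2+|\rho|^2\geq0$. By part (c),
\[
\zeta_0^d\,Q_2(\zeta_0)^2=0.
\]
The roots of $Q_2$ are negative, so $d=1$ and $\lambda_*=\rho=0$. Thus $X$ is Euclidean, and $B$ is a unit ball by \eqref{e:ball}. The transform of the ball is a Bessel function, and for $|\theta|=1$ its expansion is
\[
e^{-s\ip\theta{Y_*}}\,\widehat m(s\theta)=C\,e^ss^{-(n+1)/2}\Big(1-\frac{n^2-1}{8s}+O(s^{-2})\Big).
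\]
By part (b), the left side is $\sinh(s)/s$ times a rational function of $s^2$. Such a function has no term of relative order $1/s$. Since $n\geq2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:S}]
Sufficiency is proved in Section \ref{S:ex}. Suppose that the kernel is log-free, and apply Proposition \ref{P:main}. As in \cite{BOS95}, we use the link between Huygens' principle and the Plancherel density. Let
\[
\varpi(s)=s^{r-1}\int_{|\theta|=1}|\mathbf c(is\theta)|^{-2}\,d\theta .
\]
Then $\varpi(s)>0$ for $s>0$, and $\varpi(0)=0$ because $n\geq2$. By the Gindikin--Karpelevich formula, $\varpi$ is holomorphic and of polynomial growth on $|\arg s|<\pi/4$.

Suppose that $v$ vanishes near $o$ and that $\widehat v(i\xi)=f(|\xi|)$ for $\xi\in\fa$. Pairing $v$ with the heat kernel and using the inversion formula, we get
\begin{equation}\label{e:origin}
\lim_{\varepsilon\to0}\int_0^\infty f(s)\,\varpi(s)\,e^{-\varepsilon s^2}\,ds=0 .
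\end{equation}
For $\tau>0$ the cosine transform of $\varpi$ is
\[
T(\tau)=\re\int_0^{\infty e^{i\pi/8}}e^{i\tau s}\varpi(s)\,ds .
\]
It is analytic and tends to $0$ at infinity. Apply \eqref{e:origin} to the layers in part (a) and to their images under the powers of $\Delta+|\rho|^2$. This gives $T^{(2l)}(2j)=0$ for all $l\geq0$. Hence $T(\tau)=-T(4j-\tau)$ for $0<\tau<4j$. Letting $j\to\infty$, we find $T=0$ on $(0,\infty)$. So $\varpi$ is an even polynomial.

Suppose that $Q_2$ has a root $-t^2$. Applying a polynomial in $\Delta$ to the layer $\vartheta m$, we cancel the other roots of $Q_2$. We obtain \eqref{e:origin} for
\[
f(s)=\Gamma(-s^2)\,\frac{Q_1(-s^2)}{s^2-t^2}\,.
\]
The even function $f\varpi$ is $\cos s$ or $\sin s$ times a rational function. The only poles of this rational function are simple poles at $\pm t$. Let $R\neq0$ be its residue at $t$. Its polynomial part contributes nothing to the limit in \eqref{e:origin}. The poles contribute $-\pi R\sin t$ in the first case, where $\cos t=0$. They contribute $\pi R\cos t$ in the second case, where $\sin t=0$. Both numbers are nonzero, which contradicts \eqref{e:origin}. So $Q_2$ is constant.

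By \eqref{e:Lap} and \eqref{e:ball}, $\Gamma(s^2)Q_1(s^2)$ grows like $e^ss^{-(n-1)/2}$. Since $n\geq3$, this forces $n=3$, $\Gamma(\zeta)=\sinh\sqrt\zeta/\sqrt\zeta$, and $Q_1$ constant. So $X$ is $H^3$, $H^2\times\R$ or $\R^3$. The first case is (i). In the second case $\varpi$ vanishes to order three at $0$, so it is not an even polynomial. In the third case $\vartheta m$ is a multiple of the area measure of a unit sphere, which is (ii).
\end{proof}

\section{Applications}\label{S:appl}

Being log-free is a local condition. By passing to a finite cover, we see that Theorem \ref{T:B} also holds when $K$ is disconnected. Multiplying the volume by the squared modulus of a nowhere vanishing holomorphic function does not affect the condition either.

The invertible complex matrices of size $l$ form the complexification of $U(l)$. The invertible symmetric matrices of size $l$ form that of $U(l)/O(l)$, and the invertible skew-symmetric matrices of size $2l$ form that of $U(2l)/Sp(l)$. So we obtain Ramadanov's conjecture for the following domains in Euclidean space.

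\begin{Corollary}\label{C:mat}
Let $l\geq2$, and let $\Omega$ be a bounded strictly pseudoconvex domain with smooth boundary in one of these three vector spaces of matrices. Assume that $\overline\Omega$ consists of invertible matrices. Assume also that $\Omega$ is invariant under $Z\mapsto gZg'$ in the first case and under $Z\mapsto gZg^t$ in the other two, for all unitary $g,g'$. Then the Bergman kernel of $\Omega$ is not log-free.
\end{Corollary}

An example is $\{\operatorname{tr}(Z^*Z)+\operatorname{tr}((Z^*Z)^{-1})<c\}\subset\C^{l\times l}$ with $c>2l$. Since a spherical boundary has log-free Bergman kernel, we also obtain:

\begin{Corollary}\label{C:sph}
Under assumptions (A) and (B), the boundary of $\Omega$ is not locally spherical.
\end{Corollary}

In particular, the boundaries in Theorem \ref{T:S} have a log-free Szeg\H{o} kernel without being spherical.

\section{The two examples in dimension three}\label{S:ex}

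In this section we compute the singularity of \eqref{e:k} in cases (i) and (ii). This completes the proof of Theorem \ref{T:S}.

\subsection{The sphere}
By locality we may take $M=S^3$. Then $X=H^3$ and $S$ is a geodesic sphere of some radius $R$. We normalize $m$ to have mass one. The representations are indexed by integers $l\geq1$. We have $d_l=l^2$, and $\phi_l=\sinh(lt)/(l\sinh t)$ at distance $t$ from $o$. Hence
\[
k=\frac{\sinh R}{\sinh t}\sum_{l\geq1}l^2\,\frac{\sinh lt}{\sinh lR}\,.
\]
Up to a function analytic near $t=R$, this equals
\[
\frac{\sinh R}{\sinh t}\cdot\frac{x(1+x)}{(1-x)^3}\,,\qquad x=e^{t-R}.
\]
So there is no logarithmic term.

\subsection{The torus}
After an affine change of the logarithmic coordinates, $B$ is the unit ball of $\R^3$ and $m$ is a multiple of $e^{-\ip{\lambda_*}y}d\sigma$. Then, for some lattice $\mathcal L$,
\[
k(y)=C\,e^{\ip{\lambda_*}y}\sum_{\xi\in\mathcal L-\lambda_*}\frac{|\xi|}{\sinh|\xi|}\,e^{\ip\xi y}.
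\]
Replacing $1/\sinh|\xi|$ by $2e^{-|\xi|}$ changes $k$ by a function analytic near $\overline B$. For $z\in\C^3$ with $|\re z|<1$,
\[
\int_{\R^3}|\xi|\,e^{\xi\cdot z-|\xi|}\,d\xi=\frac{8\pi(3+z\cdot z)}{(1-z\cdot z)^3}\,.
\]
By Poisson summation, the modified series is a sum of the values of this rational function at the points $z=y+ix$, with coefficients of constant modulus. Here $x$ runs through $2\pi$ times the dual lattice. For $|y|\leq1$ we have $\re(1-z\cdot z)\geq|x|^2$. So the terms with $x\neq0$ are analytic near $\overline B$ and are $O(|x|^{-4})$ there. Their sum is analytic, and the term with $x=0$ is rational. Again there is no logarithmic term.

\end{document}
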